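# A short proof of Hahlomaa's big pieces theorem in Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahlomaa proved that a $k$-regular subset of $\mathbb H^n$ whose horizontal $\beta_1$-numbers satisfy a Carleson condition has big pieces of bi-Lipschitz images of subsets of $\mathbb R^k$. We give a short, self-contained proof. The big piece is selected by a random colouring. It is mapped into $\mathbb R^k$ by composing averaged orthogonal projections from small scales to large ones. The argument also proves the refinement of Fässler, Pinamonti and Zambanini and the corresponding Euclidean theorem of David and Semmes.

## 1. Introduction

A metric space $(E,d)$ with $k$-dimensional Hausdorff measure $\mu$ is *$k$-regular* if
$$C_E^{-1}r^k\le \mu(B(x,r))\le C_Er^k\qquad(x\in E,\ 0<r\le\operatorname{diam}E).$$
Throughout, $B(x,r)$ is the open ball **in $E$**. The statements for closed balls, as in [H], follow at once.

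The Heisenberg group is $\mathbb H^n=\mathbb R^{2n}\times\mathbb R$ with the product
$$(u,s)\cdot(v,t)=(u+v,\ s+t+2\omega(u,v)),\qquad \omega(u,v)=\sum_{i=1}^n(u_{i+n}v_i-u_iv_{i+n}).$$
Its metric is $d(x,y)=\|y^{-1}\cdot x\|$, where $\|(u,s)\|=(|u|^4+s^2)^{1/4}$. A *horizontal $k$-plane* is a set $p\cdot(V_0\times\{0\})$, where $p\in\mathbb H^n$ and $V_0\subset\mathbb R^{2n}$ is a $k$-dimensional subspace on which $\omega$ vanishes. Such planes exist only for $k\le n$. For a $k$-regular $E\subset\mathbb H^n$, put
$$\beta_{\mathbb H}(x,t)=t^{-k-1}\inf_V\int_{B(x,t)}d(y,V)\,d\mu(y),$$
where $V$ ranges over the horizontal $k$-planes.

**Theorem 1** (Hahlomaa [H, Theorem 1.1]). *Let $E\subset\mathbb H^n$ be $k$-regular, and suppose that*
$$\int_0^R\!\int_{B(o,R)}\beta_{\mathbb H}(x,t)^2\,d\mu(x)\,\frac{dt}t\le C_0R^k\qquad(o\in E,\ R>0).\tag{1}$$
*Then for all $o\in E$ and $0<R<\operatorname{diam}E$ there are a set $A\subset\{z\in\mathbb R^k:|z|\le R\}$ and an $L$-bi-Lipschitz map $g:A\to E$ with $\mu(g(A)\cap B(o,R))\ge\theta R^k$. The constants $L$ and $\theta>0$ depend only on $k$, $C_E$ and $C_0$.*

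### Previous work

The Euclidean version is due to David and Semmes [DS], and Hahlomaa adapts their proof. He organises dyadic cubes with small boundaries into stopping-time regions, and builds a Lipschitz graph for each region by a Whitney construction. He transfers the $\beta$-numbers to that graph and bounds the number of regions by Littlewood–Paley and maximal function estimates. Finally he glues the resulting corona decomposition into one map.

The strongest result I know is due to Fässler, Pinamonti and Zambanini [FPZ, Theorem 1.1]. They replace (1) by a Carleson condition for $\beta$-numbers computed after projecting to $\mathbb R^{2n}$, together with a weak geometric lemma for horizontal planes. Their proof is also the most streamlined one I know. It keeps the corona construction and replaces the gluing by a theorem of Bate, Hyde and Schul [BHS]. Chen, Fässler and Zambanini [CFZ] showed that these weaker hypotheses characterise the existence of a corona decomposition by intrinsic Lipschitz graphs.

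In Euclidean space there are also Reifenberg-type approaches to square-summable $\beta$-numbers [T, DT, AT, N]. They construct approximating surfaces, and use stopping times or neck decompositions when non-flat scales are present.

### What is new

The contribution is a proof with no dyadic cubes, stopping times, approximating graphs or surfaces, Littlewood–Paley theory, or gluing. It quotes no result on rectifiability. At no extra cost it gives the following more general statement.

Let $E$ be a $k$-regular metric space and let $\pi:E\to\mathbb R^N$ be 1-Lipschitz, where $N\ge k$. A *plane* will mean an affine $k$-plane in $\mathbb R^N$. Define
$$\alpha(x,t)=\frac1t\sup_{y,z\in B(x,t)}\big(d(y,z)-|\pi y-\pi z|\big),\qquad
\beta(x,t)=\frac1{t^{k+1}}\min_{V\text{ a plane}}\int_{B(x,t)}\operatorname{dist}(\pi y,V)\,d\mu(y).$$
The minimum exists by compactness. Both functions are Borel: $\alpha$ is lower semicontinuous, and $\beta$ is a countable infimum of lower semicontinuous functions.

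**Theorem 2.** *There is $\varepsilon=\varepsilon(k,C_E)\in(0,1)$ with the following property. Suppose that $o\in E$, $0<R<\operatorname{diam}E$ and*
$$\int_0^R\!\int_{B(o,R)}\Big(\beta(x,t)^2+\mathbf 1_{\{\alpha(x,t)>\varepsilon\}}\Big)\,d\mu(x)\,\frac{dt}t\le C_0R^k.\tag{2}$$
*Then there are a Borel set $F\subset B(o,R)$ with $\mu(F)\ge\theta R^k$ and an $L$-bi-Lipschitz map $f:F\to\mathbb R^k$. The constants $L$ and $\theta>0$ depend only on $k$, $C_E$ and $C_0$.*

Here is the idea. By (2), a typical point has square-summable $\beta$-numbers and boundedly many non-flat scales. A random choice gives a large set $F$ which, at each location and scale, is either flat or looks like a single point. We push $F$ onto approximating planes of larger and larger scale. A flat scale distorts small distances by a factor $1+O(\beta^2)$. Where $F$ looks like a point, we rotate one plane into the direction of the next, with no distortion.

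Several ingredients have a history.

- Averaged projections are Reifenberg's device [R], in the form used by David and Toro [DT].
- The quadratic gain is the mechanism behind [J2, T, DT].
- Naber [N] composes projections from fine to coarse scales, using projections onto approximating manifolds.
- The selection of $F$ is a randomised form of Jones's coding argument [J1].
- Fact (E2) and Lemma 4 below are variants of standard facts from [DS].

The method does not give the corona decomposition, or the stronger conclusion in the last lemma of [H] that one piece can fill nearly the whole ball. Neither is part of Theorem 1.

## 2. Preliminaries and the deduction of Theorem 1

The letter $C$ denotes constants depending only on $k$ and $C_E$, except in Section 3. We write $r_j=10^{-j}$ for $j\ge0$, and $P_V$ for the orthogonal projection onto a plane $V$. An *$s$-net* of a set is a maximal subset whose points have mutual distances $>s$. Every point of the set is within distance $s$ of a net point.

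We use three elementary facts.

**(E1)** If $B(y,s)\subset B(x,t)$, then $\alpha(y,s)\le(t/s)\,\alpha(x,t)$ and $\beta(y,s)\le(t/s)^{k+1}\beta(x,t)$.

**(E2)** If $u\ge0$ is 1-Lipschitz on $E$ and $0<s\le\operatorname{diam}E$, then
$$u(y)\le s+C_Es^{-k}\int_{B(y,s)}u\,d\mu .$$
To see this, average $u(y)\le s+u(z)$ over $z\in B(y,s)$.

**(E3)** If $0<s\le t\le\frac12\operatorname{diam}E$, then a subset of $E$ of diameter at most $t$ with mutual distances $>s$ has at most $C(t/s)^k$ points. Indeed, the balls of radius $s/2$ about its points are disjoint and lie in one ball of radius $2t$.

**Proof of Theorem 1 from Theorem 2.** Let $\pi(u,s)=u$. This map is 1-Lipschitz from $\mathbb H^n$ to $\mathbb R^{2n}$. Since $\omega$ vanishes on $V_0$, it maps a horizontal plane $V=p\cdot(V_0\times\{0\})$ isometrically onto the plane $\pi p+V_0$. In particular $\beta\le\beta_{\mathbb H}$.

For $y,z\in E$ and $y^*,z^*\in V$ we have
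$$d(y,z)\le d(y,y^*)+|\pi y^*-\pi z^*|+d(z,z^*)\le|\pi y-\pi z|+2d(y,y^*)+2d(z,z^*).$$
Hence
$$\alpha(x,t)\le4\beta_\infty(x,t),\qquad\text{where }\ \beta_\infty(x,t)=\frac1t\inf_{V\text{ horizontal}}\ \sup_{y\in B(x,t)}d(y,V).\tag{3}$$
For $t\le R$, apply (E2) to $u=d(\cdot,V)$ with $s=\varepsilon t/8$. Together with (3), this gives
$$\alpha(x,t)\le\varepsilon/2+C\varepsilon^{-k}\beta_{\mathbb H}(x,2t).$$
Therefore $\mathbf 1_{\{\alpha(x,t)>\varepsilon\}}\le C\varepsilon^{-2k-2}\beta_{\mathbb H}(x,2t)^2$. So (1) implies (2), with a constant depending only on $k$, $C_E$ and $C_0$.

Take $F$ and $f$ from Theorem 2. Translate $f$ so that $0\in f(F)$, and divide it by $2L$. Its image $A$ then lies in $\{|z|\le R\}$, and its inverse is the required map $g$. ∎

**Remarks.**

1. The hypotheses of [FPZ, Theorem 1.1] are Carleson conditions for $\beta^2$ and for $\mathbf 1_{\{\beta_\infty>\lambda\}}$, for each $\lambda>0$. By (3) they imply (2), so that theorem follows too.
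2. We used only that a 1-Lipschitz map $\pi$ sends horizontal planes isometrically onto planes. Thus Theorem 1 holds in $\mathbb R^N$, with $\pi$ the identity. It also holds in every Carnot group with its sub-Riemannian metric. There $\pi$ is the projection to the first layer, and the horizontal planes are the left cosets of $k$-dimensional abelian horizontal subgroups.

## 3. An embedding criterion

This section is purely Euclidean. Let $F\subset\mathbb R^N$ be nonempty with $\operatorname{diam}F\le1$. Choose nested sets $X_0\subset X_1\subset\cdots$, where $X_j$ is an $r_j$-net of $F$. Then $X_0$ is a single point.

Call $a\in X_j$ *$j$-isolated* if no other point of $X_{j+1}$ is within distance $20r_j$ of $a$. Then
$$a\text{ is $j$-isolated},\quad x\in F,\quad|x-a|\le4r_j\quad\Longrightarrow\quad|x-a|\le r_{j+1},\tag{4}$$
because a point of $X_{j+1}$ within $r_{j+1}$ of $x$ must be $a$.

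**Proposition 3.** *For every $D$ there is $\eta=\eta(D)>0$ with the following property. Suppose we are given planes $V_a^j$ for $a\in X_j$, and numbers $b_j(x)\ge0$ for $x\in F$, such that for all $j\ge0$:*

- **(a)** *Every ball of radius $3r_j$ in $\mathbb R^N$ contains at most $D$ points of $X_j$.*
- **(b)** *If $a\in X_j$, $x\in F$ and $|x-a|\le4r_j$, then $\operatorname{dist}(x,V_a^j)\le r_{j+1}$.*
- **(c)** *If $a\in X_j$ is not $j$-isolated, $c\in X_{j+1}$, and both are within $20r_j$ of $x\in F$, then*
$$\operatorname{dist}(z,V_a^j)\le b_j(x)\,(r_j+|z-c|)\qquad\text{for all }z\in V_c^{j+1}.$$
- **(d)** *For every $x\in F$ we have $b_j(x)\le\eta$ and $\sum_{i\ge0}b_i(x)^2\le M$.*

*Then $F$ has an $L$-bi-Lipschitz embedding into $\mathbb R^k$, where $L=L(D,M)$.*

**Proof.** In this proof, $C$ and $C_1$ depend only on $D$.

*Step 1: the maps.* For $a\in X_j$ choose a Euclidean isometry $O_a^j$ fixing $a$, as follows. If $a$ is $j$-isolated, choose it so that $O_a^j(V_a^{j+1})$ is parallel to $V_a^j$. Otherwise take the identity. Put
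$$T_a^j=P_{V_a^j}\circ O_a^j.$$
This is a 1-Lipschitz affine map into $V_a^j$, and $|T_a^ja-a|\le r_{j+1}$ by (b). If $a$ is $j$-isolated, then $T_a^j$ is isometric on $V_a^{j+1}$.

Let $U_j$ be the set of points within $2r_j$ of some point of $X_j$. On $U_j$ define
$$\psi_a^j(z)=\max\{0,\,3-|z-a|/r_j\},\qquad\phi_a^j=\frac{\psi_a^j}{\sum_{c\in X_j}\psi_c^j},\qquad\sigma_j(z)=\sum_{a\in X_j}\phi_a^j(z)\,T_a^jz.$$
The denominator is at least 1. So by (a), for $z,w\in U_j$,
$$\sum_a|\phi_a^j(z)-\phi_a^j(w)|\le2\sum_a|\psi_a^j(z)-\psi_a^j(w)|\le4D\,\frac{|z-w|}{r_j}.$$
Consequently, for any vector-valued functions $h_a$,
$$\sum_a\big|\phi_a^j(z)h_a(z)-\phi_a^j(w)h_a(w)\big|\le\max_a|h_a(z)-h_a(w)|+4D\,\frac{|z-w|}{r_j}\max_a|h_a(w)|.\tag{5}$$
The maxima are over those $a$ with $\phi_a^j(z)\ne0$ or $\phi_a^j(w)\ne0$.

*Step 2: orbits stay close to $F$.* Fix a large integer $J$. For $x\in F$, set $x_J=x$ and $x_j=\sigma_j(x_{j+1})$ for $j=J-1,\dots,0$. We show by downward induction that these points are defined and that
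$$|x_j-x|\le r_j.\tag{6}$$

Suppose $|x_{j+1}-x|\le r_{j+1}$. Then $x_{j+1}\in U_j$. Let $a$ satisfy $\phi_a^j(x_{j+1})\ne0$, so that $|x-a|\le4r_j$. We have $|O_a^jx_{j+1}-x|\le3r_{j+1}$. This is clear if $O_a^j$ is the identity, and otherwise (4) gives
$$|O_a^jx_{j+1}-x|\le|x_{j+1}-a|+|a-x|\le3r_{j+1}.$$
By (b),
$$|T_a^jx_{j+1}-x|\le|O_a^jx_{j+1}-x|+\operatorname{dist}(x,V_a^j)\le4r_{j+1}\le r_j.$$
Averaging over $a$ proves (6).

*Step 3: one step has quadratic distortion.* Fix distinct $x,y\in F$, and let $m\ge1$ satisfy $r_m<|x-y|\le10r_m$. Assume $J\ge m+2$ and put $v_j=x_j-y_j$. We claim that for $0\le j\le m$,
$$|v_{j+2}|\le2|v_{j+1}|\quad\Longrightarrow\quad\big||v_j|^2-|v_{j+1}|^2\big|\le C_1b_j(x)^2|v_{j+1}|^2.\tag{7}$$

For $i=j,j+1$, let $I_i$ be the set of $a\in X_i$ with $\phi_a^i(x_{i+1})\ne0$ or $\phi_a^i(y_{i+1})\ne0$. The points of $I_j\cup I_{j+1}$ belong to $X_{j+1}$, and each is within $4r_j$ of $x$ or of $y$. Since $|x-y|\le10r_j$, they are within $14r_j$ of both $x$ and $y$, and within $18r_j$ of each other.

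Suppose first that some $a\in I_j$ is $j$-isolated. Then $I_j=I_{j+1}=\{a\}$. So $x_{j+1}$ and $y_{j+1}$ lie in $V_a^{j+1}$, and $x_j,y_j$ are their images under $T_a^j$. Hence $|v_j|=|v_{j+1}|$, and (7) holds.

Now suppose that no $a\in I_j$ is $j$-isolated. Write $b=b_j(x)$, and for $a\in I_j$ let
$$\nu_a(z)=z-T_a^jz=z-P_{V_a^j}z.$$
This map is affine, its values are normal to $V_a^j$, and $|\nu_a(z)|=\operatorname{dist}(z,V_a^j)$.

Fix $a\in I_j$. For $c\in I_{j+1}$, condition (c) shows that the affine map $h_c=\nu_a\circ T_c^{j+1}$ satisfies
$$|h_c(z)|\le b\,(r_j+|T_c^{j+1}z-c|)\le b\,(2r_j+|z-c|)\qquad(z\in\mathbb R^N).$$
Letting $z\to\infty$ along rays shows that $h_c$ is $b$-Lipschitz. Also $|h_c(y_{j+2})|\le17br_j$, because $|y_{j+2}-c|\le15r_j$.

Since $\nu_a$ is affine, we have $\nu_a(x_{j+1})=\sum_c\phi_c^{j+1}(x_{j+2})h_c(x_{j+2})$, and likewise for $y$. These formulas, (5) at scale $j+1$, and the assumption in (7) give
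$$|\nu_a(y_{j+1})|\le17br_j,\qquad|\nu_a(x_{j+1})-\nu_a(y_{j+1})|\le Cb|v_{j+2}|\le2Cb|v_{j+1}|.\tag{8}$$

By the definition of $\sigma_j$,
$$v_j=v_{j+1}-\sum_{a\in I_j}w_a,\qquad w_a=\phi_a^j(x_{j+1})\nu_a(x_{j+1})-\phi_a^j(y_{j+1})\nu_a(y_{j+1}).$$
By (5) and (8), $\sum_a|w_a|\le Cb|v_{j+1}|$. Moreover, $w_a$ is normal to $V_a^j$, and the component of $v_{j+1}$ normal to $V_a^j$ is $\nu_a(x_{j+1})-\nu_a(y_{j+1})$. So (8) also gives $|\langle v_{j+1},w_a\rangle|\le Cb|v_{j+1}||w_a|$. Therefore
$$\big||v_j|^2-|v_{j+1}|^2\big|\le2\sum_a|\langle v_{j+1},w_a\rangle|+\Big(\sum_a|w_a|\Big)^2\le C_1b^2|v_{j+1}|^2.$$
This proves (7).

*Step 4: conclusion.* Choose $\eta$ so that $C_1\eta^2\le\frac12$. By (6), both $|v_{m+1}|$ and $|v_{m+2}|$ lie between $\frac45|x-y|$ and $\frac65|x-y|$. So the assumption in (7) holds for $j=m$. The conclusion of (7) implies $|v_{j+1}|\le2|v_j|$, which is the assumption for $j-1$. Thus the conclusion holds for all $0\le j\le m$.

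Using (d) and the bound $|\log(1+s)|\le2|s|$ for $|s|\le\frac12$, we get $\big|\log(|v_0|/|v_{m+1}|)\big|\le C_1M$. So the map $f_J(x)=x_0$ satisfies
$$\tfrac45e^{-C_1M}|x-y|\le|f_J(x)-f_J(y)|\le\tfrac65e^{C_1M}|x-y|\tag{9}$$
for each fixed pair $x,y$ and all large $J$.

Write $X_0=\{a\}$. Every $f_J$ takes values in the compact set $K=\{z\in V_a^0:|z-a|\le2\}$. By Tychonoff's theorem, the sequence $(f_J)$ has a cluster point $f$ in $K^F$. This map satisfies (9) for all pairs, and $V_a^0$ is isometric to $\mathbb R^k$. ∎

## 4. Two planes that fit the same ball are close

**Lemma 4.** *There is $\delta=\delta(k,C_E)>0$ with the following property. Let $B=B(x,r)$ with $r\le\operatorname{diam}E$, let $V,W$ be planes, and put*
$$b=\frac1{r\,\mu(B)}\int_B\big(\operatorname{dist}(\pi y,V)+\operatorname{dist}(\pi y,W)\big)\,d\mu(y).$$
*If $\alpha(x,r)\le\delta$ and $b\le\delta$, then $\operatorname{dist}(z,W)\le Cb\,(r+|z-\pi x|)$ for all $z\in V$.*

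**Proof.** Let $S\subset B$ be the set where the integrand is at most $2br$. Then $\mu(S)\ge\mu(B)/2$. The map $p=P_V\circ\pi$ sends $S$ into a ball of radius $r$ in $V$. The hypotheses give
$$d(y,y')\le|\pi y-\pi y'|+\delta r\le|py-py'|+5\delta r\qquad(y,y'\in S).$$

Suppose that $p(S)$ lies in a slab of $V$ of width $\delta r$. Then $p(S)$ is covered by $C\delta^{1-k}$ sets of diameter at most $\delta r$. So $S$ is covered by as many sets of diameter at most $6\delta r$, and $\mu(S)\le C\delta r^k$. Fix $\delta$ so small that this contradicts $\mu(S)\ge r^k/(2C_E)$.

Thus $p(S)$ has width at least $\delta r$ in every direction of $V$. Every affine function $\ell:V\to\mathbb R$ therefore satisfies
$$\delta r\,|\nabla\ell|\le2\sup_{p(S)}|\ell|.$$
Apply this to $\ell(z)=\langle z-P_Wz,e\rangle$, where $e$ is a unit vector. For $y\in S$,
$$|\ell(py)|\le\operatorname{dist}(py,W)\le\operatorname{dist}(\pi y,V)+\operatorname{dist}(\pi y,W)\le2br.$$
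Hence $|\nabla\ell|\le4b/\delta$. For $z\in V$ and any $y\in S$ we have $|z-py|\le|z-\pi y|\le r+|z-\pi x|$, so
$$|\ell(z)|\le2br+(4b/\delta)(r+|z-\pi x|).$$
Take the supremum over $e$. ∎

## 5. Proof of Theorem 2

Multiplying $d$ and $\pi$ by the same constant, we may assume $R=10^4$. All radii used below are then less than $\operatorname{diam}E$. We impose finitely many smallness conditions on $\varepsilon$, each depending only on $k$ and $C_E$. The constants $C$ do not depend on $\varepsilon$.

### Step 1: points with few bad scales

Put $\alpha_j(x)=\alpha(x,10^3r_j)$ and $\beta_j(x)=\beta(x,10^3r_j)$. Call $j\ge0$ *bad for $x$* if $\alpha_j(x)>10\varepsilon$ or $\beta_j(x)>\varepsilon$.

For $10^3r_j<t\le10^4r_j$, fact (E1) gives $\alpha_j(x)\le10\alpha(x,t)$ and $\beta_j(x)\le10^{k+1}\beta(x,t)$. These intervals partition $(0,R]$, so
$$\Sigma(x):=\sum_{j\ge0}\beta_j(x)^2+\#\{j:j\text{ is bad for }x\}\le C\varepsilon^{-2}\int_0^R\Big(\beta(x,t)^2+\mathbf 1_{\{\alpha(x,t)>\varepsilon\}}\Big)\frac{dt}t.$$
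By (2) and Chebyshev's inequality, there is $M=M(k,C_E,C_0,\varepsilon)$ such that the set
$$G=\{x\in B(o,\tfrac12):\Sigma(x)\le M\}$$
has $\mu(G)\ge\frac12\mu(B(o,\frac12))\ge1/C$.

### Step 2: random selection of the big piece

For each $j$ there is a Borel colouring $\chi_j:G\to\{1,\dots,q\}$, with $q=q(k,C_E)$, such that
$$r_{j+1}<d(x,y)\le40r_j\quad\Longrightarrow\quad\chi_j(x)\ne\chi_j(y).\tag{10}$$
To construct it, take an $(r_{j+1}/2)$-net of $G$ and order it. By (E3), the net is finite and each net point has boundedly many others within $41r_j$. Colour the net greedily so that distinct points within $41r_j$ of each other get different colours. Give each $x\in G$ the colour of the first net point within $r_{j+1}/2$ of it. For $x,y$ as in (10), the two net points are distinct and within $41r_j$ of each other, so (10) holds.

Choose colours $\xi_0,\xi_1,\dots$ independently and uniformly at random, and let
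$$F=\{x\in G:\ \chi_j(x)=\xi_j\text{ for every $j$ that is bad for }x\}.$$
Each $x\in G$ has at most $M$ bad scales, so it belongs to $F$ with probability at least $q^{-M}$. By Fubini's theorem we can fix the $\xi_j$ so that
$$\mu(F)\ge q^{-M}\mu(G)\ge\theta R^k,\qquad\theta=\theta(k,C_E,M)>0.$$

It remains to embed $F$. If $x,y\in F$ and $r_{j+1}<d(x,y)\le40r_j$, then by (10) the scale $j$ cannot be bad for both points. The ball $B(x,100r_j)$ lies in both $B(x,10^3r_j)$ and $B(y,10^3r_j)$. So (E1) gives
$$x,y\in F,\quad r_{j+1}<d(x,y)\le40r_j\quad\Longrightarrow\quad\alpha(x,100r_j)+\beta(x,100r_j)\le C\varepsilon.\tag{11}$$

### Step 3: $\pi$ is bi-Lipschitz on $F$

Given distinct $x,y\in F$, choose $j\ge0$ with $r_{j+1}<d(x,y)\le r_j$. For small $\varepsilon$, (11) gives
$$d(x,y)-|\pi x-\pi y|\le C\varepsilon r_j\le\tfrac12d(x,y).$$
We may therefore identify $F$ with $\pi(F)\subset\mathbb R^N$, and then
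$$|x-y|\le d(x,y)\le2|x-y|\qquad(x,y\in F).\tag{12}$$
The notation $B(x,r)$ still refers to balls of $E$.

### Step 4: the hypotheses of Proposition 3

Choose Euclidean nets $X_j\subset F$ as in Section 3, and write $B_a^j=B(a,100r_j)$. If $a\in X_j$ is not $j$-isolated, there is $a'\in X_{j+1}$ with $r_{j+1}<|a-a'|\le20r_j$. So by (11) and (12),
$$a\in X_j\text{ is not $j$-isolated}\quad\Longrightarrow\quad\alpha(a,100r_j)+\beta(a,100r_j)\le C\varepsilon.\tag{13}$$

*Condition (a).* This holds with $D=D(k,C_E)$, by (12) and (E3).

*Condition (b).* Let $W_a^j$ be a plane attaining $\beta(a,100r_j)$. If $x\in F$ and $|x-a|\le4r_j$, then $B(x,r_{j+1}/2)\subset B_a^j$. Applying (E2) to $u(y)=\operatorname{dist}(\pi y,W_a^j)$ gives
$$\operatorname{dist}(x,W_a^j)\le r_{j+1}/2+Cr_j\,\beta(a,100r_j).$$
Hence there is $\kappa=\kappa(k,C_E)>0$ such that $W_a^j$ satisfies (b) whenever $\beta(a,100r_j)\le\kappa$. In that case set $V_a^j=W_a^j$.

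Otherwise let $V_a^j$ be any plane through $a$. For small $\varepsilon$, such an $a$ is $j$-isolated by (13), and (b) follows from (4).

*Condition (c).* Let $a,c,x$ be as in (c). By (12), $d(a,c)\le80r_j$ and $d(a,x)\le40r_j$, so
$$B_c^{j+1}=B(c,10r_j)\subset B_a^j\subset B(x,10^3r_j).$$
By (E1) and (13), we get $\alpha(c,10r_j)\le C\varepsilon$ and
$$\beta(c,100r_{j+1})+\beta(a,100r_j)\le C\min\{\varepsilon,\beta_j(x)\}.$$
For small $\varepsilon$ this is at most $\kappa$. So $V_c^{j+1}$ and $V_a^j$ are the minimising planes for $B_c^{j+1}$ and $B_a^j$, and
$$\int_{B(c,10r_j)}\big(\operatorname{dist}(\pi y,V_c^{j+1})+\operatorname{dist}(\pi y,V_a^j)\big)\,d\mu(y)\le C\min\{\varepsilon,\beta_j(x)\}\,r_j^{k+1}.$$
For small $\varepsilon$, Lemma 4 applies in $B(c,10r_j)$ with $V=V_c^{j+1}$ and $W=V_a^j$. It gives (c) with
$$b_j(x)=C_2\min\{\varepsilon,\beta_j(x)\},\qquad C_2=C_2(k,C_E).$$

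*Condition (d).* Require finally that $C_2\varepsilon\le\eta(D)$. Then $b_j(x)\le\eta$. Since $F\subset G$, we also have $\sum_jb_j(x)^2\le C_2^2M$.

Proposition 3 and (12) now give an $L$-bi-Lipschitz map $f:(F,d)\to\mathbb R^k$. Since $\varepsilon$ depends only on $k$ and $C_E$, the constants $M$, $\theta$ and $L$ depend only on $k$, $C_E$ and $C_0$. This proves Theorem 2, and with it Theorem 1. ∎
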